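\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}

\title[The conjecture of Simmons and Su]{The conjecture of Simmons and Su and\\ consensus division beyond prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Simmons and Su conjectured a version of Tucker's lemma with $k$ colors and $n$ types of labels. We show that it holds if and only if $n=1$ or $k$ is a prime power. The same condition decides whether $n$ monotone, not necessarily additive valuations always admit a consensus-$\frac1k$-division with $n(k-1)$ cuts. Whenever $k$ is not a prime power, two valuations arbitrarily close to Lebesgue measure provide a counterexample.
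\end{abstract}
\maketitle

\section{Introduction}

Many arguments in topological combinatorics require some number to be a prime power, and one would like to know when this is more than a defect of the method. In Alon's necklace theorem \cite{alon} the requirement can be removed. Any $n$ continuous measures on an interval can be split fairly into $k$ parts with $n(k-1)$ cuts, because an induction over the prime factors reduces every $k$ to the prime case.

Simmons and Su \cite{ss} conjectured a generalization of Tucker's lemma that would account for all $k$ at once. De Longueville and \v Zivaljevi\'c \cite{dlz} proved it for prime powers by relating the Tucker-property of a group to its Borsuk-Ulam-property. Combinatorial proofs of Tucker lemmas for cyclic groups followed \cite{hssz,fhsz}. To our knowledge the conjecture has remained open for all other $k$.

Unlike Alon's induction, a lemma of this kind makes no use of additivity. The necklace theorem is known for non-additive valuations if $k$ is prime \cite{ss,fhsz}, if $k$ is a prime power \cite{jpz,df}, or if there is only one valuation \cite{ak-segment}. It underlies recent bounds for non-additive discrepancy \cite{df,hmms}, and Dupr\'e la Tour and Fujii \cite{df} point out that the remaining cases are open. The equivariant maps of \"Ozaydin \cite{ozaydin} and their strengthenings \cite{ak-degree,aks,aku} show that the usual proof breaks down there. They do not yield valuations, since a valuation sees only one part of a division. The distinction matters: for convex partitions the equivariant obstruction vanishes, and yet one non-additive function can always be equalized \cite{aak}.

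In this article we decide both the conjecture and the non-additive necklace theorem for all $n$ and $k$.

\medskip {\bf Outline of the paper.} We begin with the two problems and our answer. Next we pass from valuations to labellings and prove the conjecture for $n=1$. The counterexample is built in two stages, first in a model on the real line and then on the space of divisions. Finally we allow more cuts. No increase rescues the conjecture, whereas $4k-5$ cuts suffice for two valuations if $k$ is twice a prime power.

\section{The conjecture and consensus-$\frac1k$-division}

Let $k\ge2$, $[k]=\{1,\dots,k\}$ and $W=\{w\in\R^k:\sum w_j=0\}$. We write $\|\cdot\|$ for the maximum norm. Let $X_N$ be the $(N+1)$-fold join of $[k]$, the space denoted $S^N_k$ in \cite{dlz}. Its points have the form $x=(t_0\cdot j_0,\dots,t_N\cdot j_N)$, and $\sym(k)$ acts by permuting the \emph{colors} $j_i$. The color $j$ \emph{occurs} in $x$ if $j=j_i$ and $t_i>0$ for some $i$. As in \cite{dlz}, triangulations refine the natural one.

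\begin{conj*}[Simmons \& Su \cite{ss}]
Let $N=n(k-1)$ and let $K$ be a $\sym(k)$-invariant triangulation of $X_N$. For every equivariant labelling of the vertices of $K$ by $[k]\times[n]$, some simplex carries all the labels $(1,i),\dots,(k,i)$ for some $i$.
\end{conj*}

We call such a simplex \emph{fully labelled}.

\begin{thm*}[de Longueville \& \v Zivaljevi\'c {\cite[Corollary 2]{dlz}}]
The conjecture holds if $k$ is a prime power.
\end{thm*}

A \emph{division} $\A=(A_1,\dots,A_k)$ is a partition of $[0,1]$, up to null sets, into finite unions of intervals. Parts may be empty. Its \emph{cuts} are the points of $(0,1)$ at which the owner changes. A point $x\in X_N$ encodes the division $\A(x)$ that gives consecutive intervals of lengths $t_i$ to the parts $j_i$. All divisions with at most $N$ cuts arise in this way, so they form a compact space.

\begin{defn}
A \emph{valuation} is a real function $v$ on the measurable subsets of $[0,1]$ that is continuous for the distance $|A\triangle B|$, where $|\cdot|$ is Lebesgue measure. It is \emph{monotone} if $v(A)\le v(B)$ for $A\subset B$. A division is a \emph{consensus-$\frac1k$-division} for $v_1,\dots,v_n$ if $v_i(A_1)=\dots=v_i(A_k)$ for all $i$.
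\end{defn}

\begin{thm}\label{thm:main}
For $n\ge1$ and $k\ge2$ the following are equivalent.
\begin{enumerate}
\item The conjecture of Simmons and Su holds for $n$ and $k$.
\item Any $n$ monotone valuations admit a consensus-$\frac1k$-division with at most $n(k-1)$ cuts.
\item Either $n=1$ or $k$ is a prime power.
\end{enumerate}
\end{thm}

By the results quoted in the introduction, the word ``monotone'' may be omitted in (2). The substance of Theorem~\ref{thm:main} is the following counterexample.

\begin{thm}\label{thm:counter}
Suppose that $k$ is not a prime power, $n\ge2$ and $\varepsilon>0$. There are valuations $v_1,\dots,v_n$ with $v_i(\emptyset)=0$, $v_i([0,1])=1$ and
\[
(1-\varepsilon)\,|B\setminus A|\le v_i(B)-v_i(A)\le(1+\varepsilon)\,|B\setminus A|\qquad\text{for all }A\subset B,
\]
for which every consensus-$\frac1k$-division has at least $n(k-1)+\lfloor n/2\rfloor$ cuts.
\end{thm}

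\section{Labellings vs.\ valuations}

Following \cite{ss,dlz}, we label a point by the position of an extreme entry of a test map. Since $\sym(k)$ does not act freely on $X_N$, an extra hypothesis is needed.

\begin{lem}\label{lem:label}
Let $\Phi=(\Phi_{ij}):X_N\to W^n$ be continuous, equivariant and without zeros. Suppose that for each $x$ the largest entry $\Phi_{ij}(x)$ is attained at some color $j$ occurring in $x$. Then some invariant triangulation of $X_N$ has an equivariant labelling by $[k]\times[n]$ with no fully labelled simplex.
\end{lem}

\begin{proof}
The largest entry is bounded below by some $m>0$. Subdivide barycentrically until all entries vary by less than $m$ on each simplex. Label a vertex $x$ by a pair $(j,i)$ for which $\Phi_{ij}(x)$ is largest and $j$ occurs in $x$. Break ties by taking the smallest $i$ and then the color that occurs first. This rule is equivariant. On a simplex with labels $(1,i),\dots,(k,i)$ all of $\Phi_{i1},\dots,\Phi_{ik}$ would be positive, but their sum is zero.
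\end{proof}

For $n=1$ the stabilizers impose a Sperner condition. We combine it with a degree count on a chessboard complex, in the manner of Vre\'cica and \v Zivaljevi\'c \cite{vz}.

\begin{prop}\label{prop:one}
The conjecture holds for $n=1$ and every $k$.
\end{prop}

\begin{proof}
We may assume $k\ge3$. Let $\Delta$ be the simplex on $[k]$. A labelling with no fully labelled simplex is a simplicial map $K\to\partial\Delta$. Preceded by subdivision, it induces an equivariant chain map $C_*(X_{k-1})\to C_*(\partial\Delta)$.

Let $\sigma$ be the simplex with color $j$ in position $j$ for $j=1,\dots,k-1$. The chain $z=\sum_{\pi\in\sym(k)}\sgn(\pi)\,\pi\sigma$ is a cycle, since each of its ridges occurs twice with opposite signs. It bounds the cone whose apex is a vertex in position $0$. As $\partial\Delta$ has dimension $k-2$, the image of $z$ is zero.

A proper face $\sigma'$ of $\sigma$ misses at least two colors, and all permutations of these fix $\sigma'$ pointwise. So the vertices of $K$ in $\sigma'$ are labelled by colors of $\sigma'$. By the oriented Sperner lemma, $\sigma'$ is sent to the face of $\Delta$ with the same colors. Hence $\sigma$ is sent to $[1,\dots,k-1]+m\,\partial\Delta$ for some integer $m$, and $z$ is sent to $(\pm(k-1)!+m\,k!)\,\partial\Delta\ne0$. This is a contradiction.
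\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:counter}]
Proposition~\ref{prop:one} and \cite{dlz} give (3)$\Rightarrow$(1), and Theorem~\ref{thm:counter} gives (2)$\Rightarrow$(3). If (2) fails for $v_1,\dots,v_n$, then
\[
\Phi_{ij}(x)=v_i(A_j(x))-\frac1k\sum_{l}v_i(A_l(x))
\]
has no zero on $X_{n(k-1)}$. By monotonicity an empty part is never worth more than a non-empty one. So Lemma~\ref{lem:label} applies and (1) fails.
\end{proof}

\section{Marked solutions on the line}

In this section and the next, $k$ is not a prime power; in particular $k\ge6$. The construction of two valuations follows a three-step scheme.

\begin{enumerate}
\item[\textit{i)}] Take for $v_1$ a small perturbation $|A|+\gamma h(A)$ of length. In a consensus division the common value of $v_1$ reveals the number $\tau=\sum_jh(A_j)$ to every part. So $v_2$ may have the form $g(A,\tau)$.
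\item[\textit{ii)}] Find a family $g(\cdot,\tau)$ whose initial solutions die out as $\tau$ grows. New solutions may appear, provided that they never touch the old ones.
\item[\textit{iii)}] Choose $h$ so that $\sum_jh(A_j)$ is large on the old solutions and small on the new ones.
\end{enumerate}

We first prepare step \textit{ii)} in a model in which each part is a real number. Given functions $f_1,\dots,f_k:\R\times[0,1]\to\R$, a \emph{solution at time $t$} is a vector $x\in W$ with $f_1(x_1,t)=\dots=f_k(x_k,t)$. The common value is its \emph{level}. We will follow finitely many paths of solutions $u^i(t)$, which we call \emph{marked}. A coordinate $x_j$ of $x\in W$ is \emph{marked} at time $t$ if $x_j=u^i_j(t)$ for some $i$.

\begin{prop}\label{prop:model}
There are Lipschitz semialgebraic functions $f_j$ with $f_j(s,t)=s$ for large $|s|$, piecewise linear paths $u^i:[0,1]\to W$ and $y^i:[0,1]\to\R$ for $i\in[M]$, and numbers $\eta>0$ and $0<t_0<t_1<1$ with the following properties.
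\begin{enumerate}
\item[(a)] If $|s-u^i_j(t)|\le\eta$, then $f_j(s,t)=y^i(t)+s-u^i_j(t)$.
\item[(b)] For $t\in\{0,1\}$ the function $f_j(\cdot,t)$ is independent of $j$, the set of marked solutions is $\sym(k)$-invariant, and each of them has at most two distinct coordinates. The zero vector is marked at time $0$ but not at time $1$.
\item[(c)] A solution is marked if all its coordinates are marked. For $t\notin(t_0,t_1)$ it is marked as soon as one coordinate is.
\item[(d)] On $[t_0,t_1]$ the levels $y^i$ are pairwise distinct except at finitely many times. On each linear segment of $u^i$ in this interval, no proper non-empty subset of the coordinates of the velocity has sum zero.
\end{enumerate}
\end{prop}

Property (a) isolates the marked solutions in a robust way:
\begin{itemize}
\item[$(*)$] Let $x\in W$ and $\|x-u^i(t)\|\le\eta$. If $f_j(x_j,t)+e_j$ is independent of $j$, where $|e_j|\le\frac12|x_j-u^i_j(t)|$, then $x=u^i(t)$.
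\end{itemize}
Indeed, the numbers $x_j-u^i_j(t)$ then all have the same sign, and their sum is zero.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
\emph{The two ends.} The numbers $\binom ka$, $0<a<k$, have greatest common divisor $1$. As in \cite{ozaydin,ak-degree}, this is where the hypothesis on $k$ enters. Choose finite lists $(a_l^-)$ and $(a_l^+)$ in $[k-1]$, with repetitions allowed, such that
\[
1+\sum_l\binom k{a_l^-}=\sum_l\binom k{a_l^+}=:M.
\]
For either list $a_1,\dots,a_m$ put $P_l=a_lk^l$ and $Q_l=-(k-a_l)k^l$. These are distinct non-zero integers. Mark the $\binom k{a_l}$ vectors of $W$ that have $k-a_l$ entries $P_l$ and $a_l$ entries $Q_l$. For the first list mark $0$ as well. In both cases $M$ vectors are marked.

Choose a piecewise linear $f:\R\to\R$ with finite fibers that is the identity for large $|s|$, has slope $1$ near all the points $0,P_l,Q_l$, and satisfies $f(0)=0$ and $f(P_l)=f(Q_l)=l$. After precomposing with a suitable piecewise linear homeomorphism, we may assume that the other points of $f^{-1}(\{0,\dots,m\})$, together with $1$, are linearly independent over $\mathbb Q$. None of these points can then be a coordinate of a solution of level $0,\dots,m$. So the solutions of level $l\ge1$ are the marked ones, and the only solution of level $0$ is $0$.

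Let $f^-$ and $f^+$ be the functions obtained from the two lists, and put $f_j(\cdot,0)=f^-$ and $f_j(\cdot,1)=f^+$. Then (b) holds, and so do (a) and (c) at both ends.

\emph{Breaking the symmetry.} For small $t$ put $f_j(s,t)=f^-(s)+t\varphi_j(s)$. Here $\varphi_j$ is piecewise linear, compactly supported, and constant near each of the points $0,P_l,Q_l$. We take all these constants linearly independent over $\mathbb Q$. A marked solution $u$ of level $l$ continues as
\[
u_j(t)=u_j+t\bigl(\bar\varphi(u)-\varphi_j(u_j)\bigr),\qquad y(t)=l+t\bar\varphi(u),
\]
where $\bar\varphi(u)=\frac1k\sum_j\varphi_j(u_j)$, and (a) holds for small $\eta$. The numbers $\bar\varphi(u)$ are distinct. Hence for small $t>0$ the marked solutions have distinct levels, and distinct $j$-th coordinates for every $j$.

Property (c) persists for small $t$. Otherwise unmarked solutions with a marked coordinate would converge, as $t\to0$, to a solution with a marked coordinate. This limit is marked, which contradicts $(*)$. Fix a small $t_0>0$ accordingly, and treat $[t_1,1]$ in the same way, using $f^+$.

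\emph{Joining the ends.} Match the $M$ marked solutions at time $t_0$ arbitrarily with those at time $t_1$. Join each pair by two linear segments through a generic point of $W$. The velocities then satisfy (d). For $i\ne i'$ and $\emptyset\ne S\subsetneq[k]$ let
\[
\sigma_{i,i',S}(t)=\sum_{j\in S}\bigl(u^i_j(t)-u^{i'}_j(t)\bigr).
\]
Up to sign this depends only on $\{i,i'\}$ and $\{S,[k]\setminus S\}$, and different such data give non-proportional linear functionals on $W^M$. So by genericity these functions have finitely many zeros in $(t_0,t_1)$, and no two with different data vanish together.

Call a time a \emph{crossing} if $u^i_j=u^{i'}_j$ there for some $j$ and $i\ne i'$. Crossings are among the zeros just mentioned, and each involves a single $j$ and a single pair $\{i,i'\}$. Choose piecewise linear levels with the given end values such that $y^i-y^{i'}=u^i_j-u^{i'}_j$ near each crossing, and generic otherwise. Then levels coincide only at finitely many times, and only one pair at a time. Except at the crossings, no $\sigma_{i,i',S}$ vanishes at such a time.

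For small $\eta$, two of the strips $|s-u^i_j(t)|\le\eta$ with the same $j$ overlap only near a crossing, and there the formulas in (a) agree. So (a) defines $f_j$ consistently on the strips. Extend it piecewise linearly to $\R\times[t_0,t_1]$, respecting the values at $t_0$ and $t_1$ and the condition for large $|s|$.

It remains to check (c) on $(t_0,t_1)$. If all coordinates of a solution $x$ are marked, they come from marked solutions of one level, hence from at most two. If two are needed, then $x$ agrees with $u^i$ on some $S$ and with $u^{i'}$ elsewhere, and $\sum x_j=0$ gives $\sigma_{i,i',S}(t)=0$. So $t$ is a crossing, and $S$ or its complement is the single coordinate in which $u^i$ and $u^{i'}$ agree. Thus $x$ is $u^i(t)$ or $u^{i'}(t)$.
\end{proof}

\section{Two valuations without a consensus}

Let $Z$ be the compact space of divisions that have at most $2k-2$ cuts and all parts of length $\frac1k$. The divisions in $Z$ with a given sequence of owners form a \emph{cell}. In terms of the cuts, a cell is a relatively open convex polytope of dimension at most $k-1$. The words ``semialgebraic'' and ``dimension'' refer to these coordinates. We use the following standard form of general position.

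\begin{lem}\label{lem:gp}
Let $Y$ be semialgebraic and let $\Phi:Y\times\R^L\to\R^m$ be a semialgebraic map such that each $\Phi(y,\cdot)$ is affine and onto. For $c$ outside a nowhere dense set, the zero set of $\Phi(\cdot,c)$ has dimension at most $\dim Y-m$. In particular it is empty if $\dim Y<m$.
\end{lem}

\begin{proof}
The zero set of $\Phi$ has dimension $\dim Y+L-m$. Project it to $\R^L$ and apply semialgebraic triviality \cite[\S9.3]{bcr}.
\end{proof}

\medskip\noindent{\bf A signed measure.}
Choose disjoint closed intervals $I_1,\dots,I_L$ of positive length that avoid the \emph{grid points} $\frac r{2k}$, such that every subinterval of $[0,1]$ of length $k^{-2}$ contains one of them. Number them so that $I_r\subset(\frac{r-1}{2k},\frac r{2k})$ for $r\in[k]$. For $c\in\R^L$ put $\psi_c(A)=\sum_lc_l|A\cap I_l|$. A part of a division in $Z$ consists of at most $k$ intervals, so it contains some $I_l$. Therefore
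\begin{equation}\label{eq:onto}
c\longmapsto(\psi_c(A_1),\dots,\psi_c(A_k))\in\R^k\quad\text{is onto for every }\A\in Z.
\end{equation}
For a small $b\in\R^L$ define
\[
\mu(A)=|A\cap[0,\tfrac12]|+\psi_b(A),\qquad \nu(A)=\mu(A)-\mu([0,1])\,|A|,
\]
and let $w(\A)=(\nu(A_1),\dots,\nu(A_k))\in W$.

Suppose first that $b=0$ and $\A\in Z$ satisfies $\|w(\A)\|<\frac1{2k}$. Then every part meets both halves of $[0,1]$ in positive measure. This takes $k-1$ cuts inside each half, so every part meets each half in a single interval. The cuts tend to grid points as $w(\A)\to0$.

Hence there is $\rho>0$ such that, for all small $b$, every $\A\in Z$ with $\|w(\A)\|\le\rho$ has this form, and no $I_l$ meets the segment between a cut and its grid point. We call these divisions \emph{central}, and we always number their parts from left to right according to their intervals in $[0,\frac12]$. Then $I_r\subset A_r$. On the central divisions of a given cell $\psi_b(A_j)$ is constant. So $w$ is affine and injective there, and
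\begin{equation}\label{eq:cuts}
\text{the $j$-th cut lies at }\ w_1+\dots+w_j+\text{const}\qquad(1\le j<k).
\end{equation}
For small $b$ the map $w$ has a zero, as it does for $b=0$.

The vectors of $W$ with at most two distinct coordinates form finitely many lines, each of codimension $k-2$. By \eqref{eq:onto} and Lemma~\ref{lem:gp} we may fix a small $b$ such that the preimage of these lines under $w:Z\to W$ has dimension at most one.

\medskip\noindent{\bf A family of valuations.}
Take the data of Proposition~\ref{prop:model} and put
\[
d_j(s,t)=\min\bigl\{1,\ \min_i|s-u^i_j(t)|\bigr\}.
\]
By (b), $d_j(\cdot,t)$ is independent of $j$ for $t\in\{0,1\}$. For $\tau\in[-1,2]$ let $t$ be the point of $[0,1]$ nearest to $\tau$, and let $\alpha=\delta+R|\tau-t|$, where $\delta,R>0$ will be fixed shortly. We consider only $c$ with $|\psi_c|\le\frac12$, and define
\begin{align*}
F_r&=f_r\bigl(\nu(A)/\alpha,\,t\bigr)+\psi_c(A)\,d_r\bigl(\nu(A)/\alpha,\,t\bigr),\\
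g_c(A,\tau)&=\alpha\Bigl(F_1+\sum_{r=1}^k\frac{|A\cap I_r|}{|I_r|}\,(F_r-F_1)\Bigr).
\end{align*}
This is a Lipschitz function of the measurable set $A$ and of $\tau$.

Call $(\A,\tau)\in Z\times[-1,2]$ \emph{balanced} if $g_c(A_j,\tau)$ is independent of $j$. For $\tau\in[0,1]$ we have $g_c-\nu=O(\delta)$, uniformly in $A$, $\tau$ and $c$. Since $\sum_j\nu(A_j)=0$, we can fix $\delta$ so small that the divisions balanced at such $\tau$ are central. All balanced pairs then lie in the compact set
\[
D=\{(\A,\tau):\ \tau\notin(0,1)\text{ or }\A\text{ is central}\}.
\]
For $(\A,\tau)\in D$ put $x=w(\A)/\alpha$. Then
\begin{equation}\label{eq:g}
g_c(A_j,\tau)=\alpha\bigl(f_j(x_j,t)+\psi_c(A_j)\,d_j(x_j,t)\bigr).
\end{equation}
If $\tau\notin(0,1)$, the numbering of the parts is immaterial by (b).

Let $\Lambda$ be the set of pairs in $D$ for which $x$ is a marked solution at time $t$. It is compact, does not depend on $c$, and consists of balanced pairs. By \eqref{eq:g} and $(*)$, a balanced pair whose $x$ is within $\eta$ of a marked solution belongs to $\Lambda$. So the balanced pairs outside $\Lambda$ also form a compact set, which we call $\Lambda'_c$. These two sets are the old and the new solutions of our scheme.

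Fix $R$ so large that, for $\tau\in\{-1,2\}$, the norm $\|x\|$ is always smaller than $\eta$ and smaller than the norm of each non-zero marked solution at times $0$ and $1$. By the last sentence of (b),
\begin{equation}\label{eq:ends}
\Lambda\text{ has no pair with }\tau=2,\qquad\Lambda'_c\text{ has no pair with }\tau=-1.
\end{equation}

\medskip\noindent{\bf Separating the old from the new.}
The divisions occurring in $\Lambda$ form a non-empty semialgebraic set of dimension at most one. For $\tau\notin(0,1)$ this follows from (b) and the choice of $b$. The others are central, and $w$ maps them into finitely many segments. Let $\mathcal O$ be the compact set of all parts of these divisions, and let
\[
\mathcal B=\{\A\in Z:\ A_j\in\mathcal O\text{ for all }j\}.
\]

\begin{lem}\label{lem:dim}
The set $\mathcal B$ has dimension at most $k/2$.
\end{lem}

\begin{proof}
Consider a smooth semialgebraic manifold of dimension $e$ in $\mathcal B$, contained in one cell. The vector of cuts that bound a given part ranges over a set of dimension at most one. So the differentials of these cuts span a space of dimension at most one. At a point of the manifold choose $e$ cuts with independent differentials. Each bounds two parts, and no two bound the same part. Hence $2e\le k$.
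\end{proof}

\begin{prop}\label{prop:sep}
For a suitable $c$, no pair in $\Lambda'_c$ has its division in $\mathcal B$.
\end{prop}

\begin{proof}
We sort the pairs $(\A,\tau)\in D\setminus\Lambda$ with $\A\in\mathcal B$ according to the set $J$ of indices $j$ for which $x_j$ is marked at time $t$. Equivalently, $J=\{j:d_j(x_j,t)=0\}$. We show that for small generic $c$ none of these pairs is balanced.

\emph{Case 1: $J=\emptyset$.} These pairs form a set of dimension at most $k/2+1<k-1$. Being balanced amounts to $k-1$ equations, which depend surjectively on $c$ by \eqref{eq:onto} and \eqref{eq:g}. So Lemma~\ref{lem:gp} applies.

\emph{Case 2: $J\ne\emptyset$ and $t\notin(t_0,t_1)$.} Suppose that such balanced pairs exist for a sequence $c\to0$. A subsequence converges to a pair whose $x$ is a solution with a marked coordinate. This solution is marked by (c). Hence the pairs eventually lie in $\Lambda$, a contradiction.

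\emph{Case 3: $J\ne\emptyset$ and $t\in(t_0,t_1)$.} Here $\A$ is central, $\tau=t$ and $\alpha=\delta$. For $j\in J$ the value \eqref{eq:g} does not depend on $c$. So we need only consider the set $Y_J$ of those pairs for which the values $f_j(x_j,t)$, $j\in J$, agree. By (c), $Y_{[k]}$ is empty. For other $J$, being balanced imposes $k-|J|$ further equations, which depend surjectively on $c$. By Lemma~\ref{lem:gp} it suffices to prove
\[
\dim Y_J<k-|J|.
\]
We work in one cell, where $(x,t)$ determines the pair.

At each of the finitely many times when two levels coincide, the coordinates $x_j$, $j\in J$, have finitely many possible values. This contributes dimension at most $k-1-|J|$.

At all other times there is a single $i$ with $x_j=u^i_j(t)$ for all $j\in J$. Since $x\ne u^i(t)$ and both vectors have sum zero, there are two indices $p<q$ outside $J$. On an interval where $u^i$ is linear with velocity $\dot u$, these points $(x,t)$ lie in an affine space $\Pi$ of dimension $k-|J|$. Its directions include $(\dot u,1)$ and $(e_p-e_q,0)$, where $e_p,e_q$ are unit vectors.

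Put $j=\max\{p,2\}$, so that $2\le j\le k-1$ and $p\le j\le q$. Consider the affine map
\[
\Pi\to\R^2,\qquad(x,t)\longmapsto(x_1+\dots+x_{j-1},\ x_1+\dots+x_j).
\]
Its linear part sends $(e_p-e_q,0)$ to $(0,1)$, $(1,1)$ or $(1,0)$. By (d), it sends $(\dot u,1)$ to a vector whose two coordinates are non-zero and distinct. So the map is onto.

By \eqref{eq:cuts}, this map gives the endpoints of the first interval of $A_j$, up to scaling and translation. Since $A_j\in\mathcal O$, these endpoints lie in a set of dimension at most one. Its preimage in $\Pi$ has dimension at most $k-|J|-1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $c$ as in Proposition~\ref{prop:sep}, and put
\[
h(A)=\frac2k-C\dist(A,\mathcal O),\qquad H(\A)=\sum_jh(A_j).
\]
Then $H=2$ on the divisions occurring in $\Lambda$. By Proposition~\ref{prop:sep} and compactness we can choose $C$ so that $H\le-1$ on those occurring in $\Lambda'_c$. Let $\langle s\rangle$ be the point of $[-1,2]$ nearest to $s$. By \eqref{eq:ends},
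\begin{equation}\label{eq:never}
\text{the pair }\bigl(\A,\langle H(\A)\rangle\bigr)\text{ is not balanced for any }\A\in Z.
\end{equation}

For $\gamma>0$ define the Lipschitz valuations
\[
v_1(A)=|A|+\gamma h(A),\qquad v_2(A)=g_c\Bigl(A,\Bigl\langle\frac{k\,v_1(A)-1}{\gamma}\Bigr\rangle\Bigr).
\]
In a consensus division $k\,v_1(A_j)=1+\gamma H(\A)$ for all $j$. So the parts have length $\frac1k+O(\gamma)$, and $g_c(A_j,\langle H(\A)\rangle)$ is independent of $j$. If such divisions with at most $2k-2$ cuts existed for a sequence $\gamma\to0$, a limit point would contradict \eqref{eq:never}. Thus for all small $\gamma$ at least $2k-1$ cuts are needed.

The set of consensus divisions does not change if we add constants to the valuations or replace them by an invertible system of linear combinations. Take $\gamma$ small, replace $v_2$ by $v_1+\gamma'v_2$ with $\gamma'>0$ much smaller, and normalize. Both valuations now differ from length by functions with arbitrarily small Lipschitz constant. This proves the theorem for $n=2$.

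For general $n$, split $[0,1]$ into $\lceil n/2\rceil$ intervals. Put a rescaled copy of our pair on $\lfloor n/2\rfloor$ of them, and Lebesgue measure on the remaining one if $n$ is odd. A consensus division needs $2k-1$ cuts inside each interval of the first kind and $k-1$ inside the last. This makes $n(k-1)+\lfloor n/2\rfloor$ in total. The sum $v$ of the first valuations of all the intervals is close to length on $[0,1]$. Use $v$ in place of one of its summands, replace every other $v_i$ by $v+\gamma'v_i$, and normalize.
\end{proof}

\section{More cuts}

One may hope to save either statement of Theorem~\ref{thm:main} by enlarging $N$. Here labellings and valuations behave differently.

\begin{thm}\label{thm:allN}
If $k$ is not a prime power, then for every $N$ some invariant triangulation of $X_N$ has an equivariant labelling by $[k]\times[2]$ with no fully labelled simplex.
\end{thm}

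The proof is a relative version of the degree zero construction of Avvakumov, Karasev and Skopenkov \cite{aks}, combined with a join argument noted in \cite{aku}.

\begin{proof}
Let $S$ be the Euclidean unit sphere of $W\oplus W$, and $S_0$ that of $W\oplus0$. The group $G=\sym(k)$ preserves the orientation of $S$. For $0<a<k$ the points of $S$ with stabilizer $G_a=\sym(a)\times\sym(k-a)$ form a circle, which meets $S_0$ in two points.

Take a small ball around a point $z\notin S_0$ of this circle. Collapsing the concentric sphere of half the radius turns it $G_a$-equivariantly into the wedge, at $z$, of the ball and a copy of $S$. Map the ball by the inclusion. Map the copy of $S$ by the identity, or by the reflection in the hyperplane orthogonal to the tangent of the circle at $z$. Both choices are $G_a$-equivariant. Extended over the orbit of the ball, they change the degree of the identity of $S$ by $\binom ka$ with the two possible signs. Using finitely many disjoint orbits of balls, we obtain an equivariant map $S\to S$ of degree zero that is the identity on $S_0$.

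This map is null-homotopic, so it extends to an equivariant map $G*S\to S$. Iterating gives, for every $m$, an equivariant map $\Psi:G^{*m}*S\to S$ that is the identity on $S_0$.

For $x\in X_N$ let $\ell(x)=(|A_j(x)|-\frac1k)_j\in W$. All colors occur on the compact set $\{\|\ell\|\le\frac1{2k}\}$, so $G$ acts freely on it. Hence it admits an equivariant map $\xi$ to some $G^{*m}$. With $\theta=\min\{1,2k\|\ell(x)\|\}$ put
\[
\Phi(x)=\Psi\Bigl((1-\theta)\,\xi(x)\oplus\theta\,\bigl(\ell(x)/\|\ell(x)\|_2,\,0\bigr)\Bigr).
\]
If some color does not occur in $x$, then $\Phi(x)$ is a positive multiple of $(\ell(x),0)$. Its largest entry then belongs to a longest part. So Lemma~\ref{lem:label} applies.
\end{proof}

The analogous strengthening of Theorem~\ref{thm:counter} is false.

\begin{thm}\label{thm:positive}
If $k=2q$ with $q$ a prime power, then any two valuations admit a consensus-$\frac1k$-division with at most $4k-5$ cuts.
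\end{thm}

As Akopyan, Avvakumov and Karasev \cite{aak} do for one function, we treat the common values of the divisions of a set into $q$ parts as a multivalued function of that set. For two functions we need the following variant of the Borsuk-Ulam-theorem.

\begin{lem}\label{lem:planar}
Let $F$ be an upper semicontinuous map from $\mathbb S^3$ to the non-empty compact connected subsets of $\R^2$. Then $F(z)\cap F(-z)\ne\emptyset$ for some $z$.
\end{lem}

\begin{proof}
Suppose not. Let $\widehat F(z)$ be the union of $F(z)$ and the bounded components of its complement. Then $\widehat F$ is upper semicontinuous and has \v Cech-acyclic values. The set $U=\{z:F(-z)\cap\widehat F(z)\ne\emptyset\}$ is closed. For $z\in U$ the connected set $F(-z)$ lies in a bounded complementary component of $F(z)$, and then so does $\widehat F(-z)$. Hence $U\cap-U=\emptyset$. Outside $U\cup-U$ the sets $\widehat F(z)$ and $\widehat F(-z)$ are disjoint.

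Choose an odd continuous function $\beta:\mathbb S^3\to\R$ with $\beta=1$ on $U$. The compact space
\[
T=\{(z,y,y'):y\in\widehat F(z),\ y'\in\widehat F(-z)\}
\]
carries the free involution $(z,y,y')\mapsto(-z,y',y)$. The map $(\beta(z),y-y')$ from $T$ to $\R^3$ is odd and has no zero. But $T$ is a mod $2$ cohomology $3$-sphere by the Vietoris--Begle theorem, so it admits no odd map to $\mathbb S^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $q=p^r$, $G=(\mathbb Z_p)^r$, $m=2(q-1)$, and let $E$ be the $(2m+1)$-fold join of $G$. A point $z\in\mathbb S^3=[2]^{*4}$ encodes a set $B_z$ with at most three cuts, whose complement is $B_{-z}$. A point $x\in E$ divides $B_z$ into $q$ parts by at most $2m$ cuts, placed according to relative length within $B_z$.

Let $\kappa_z(x)\in\R^2$ be the mean value of $(v_1,v_2)$ on these parts. The deviations from the mean form a section $s_z$ of the oriented rank $m$ bundle over $E/G$ associated with two copies of the reduced regular representation. Both $\kappa_z$ and $s_z$ depend continuously on $z$. Put $K_z=\kappa_z(s_z^{-1}(0))$. A point of $K_z\cap K_{-z}$ gives a consensus division with at most $3+4m=4k-5$ cuts.

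We use coefficients $\mathbb F_p$. Since $E$ is $(2m-1)$-connected, the map $H^i(G)\to H^i(E/G)$ is bijective for $i=m$ and injective for $i=2m$. Modulo nilpotent elements $H^*(G)$ is a polynomial ring, and the Euler class $e$ of our bundle is a product of non-zero linear forms in it.

For a closed and open subset $C$ of $K_z$, the zeros of $s_z$ in $\kappa_z^{-1}(C)$ form a closed and open part of the zero set. They therefore carry a localized Euler class $e_C\in H^m(G)$. These classes are additive in $C$, and $e_{K_z}=e$. If $C$ and $C'$ are disjoint, then $e_Ce_{C'}=0$, because the two classes have disjoint supports. Call $C$ \emph{heavy} if $e_C$ is not nilpotent. It follows that every finite partition of $K_z$ into closed and open sets has exactly one heavy member. So the heavy sets form an ultrafilter, and their intersection is a connected component $F(z)$ of $K_z$.

Let $V\subset\R^2$ be an open set containing $F(z)$. By compactness there are disjoint open sets $V_1\subset V$ and $V_2$ that cover $K_z$, with $K_z\cap V_1$ heavy. For $z'$ near $z$ they cover $K_{z'}$, and the localized classes are unchanged by homotopy invariance. Hence $F(z')\subset V$. Thus $F$ is upper semicontinuous, and Lemma~\ref{lem:planar} completes the proof.
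\end{proof}

\section{Towards the optimal number of cuts}

Let $c(n,k)$ be the least number of cuts that suffices for any $n$ valuations, and $\infty$ if there is none. We now know that $c(n,k)=n(k-1)$ exactly when $n=1$ or $k$ is a prime power. In all other cases $c(n,k)\ge n(k-1)+\lfloor n/2\rfloor$, and we have not determined its value. The smallest case satisfies $11\le c(2,6)\le19$. We do not know whether $c(3,6)$ or $c(2,15)$ is finite. By Theorem~\ref{thm:allN}, a proof of finiteness cannot rest on the symmetry of the test map alone. It must use, as Theorem~\ref{thm:positive} does, more of the way in which the value of a part depends on that part.

\begin{thebibliography}{99}
\bibitem{aak} A.~Akopyan, S.~Avvakumov, R.~Karasev, \emph{Convex fair partitions into an arbitrary number of pieces}, arXiv:1804.03057.
\bibitem{alon} N.~Alon, \emph{Splitting necklaces}, Adv. Math. 63 (1987), 247--253.
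\bibitem{ak-degree} S.~Avvakumov, R.~Karasev, \emph{Envy-free division using mapping degree}, Mathematika 67 (2021), 36--53.
\bibitem{ak-segment} S.~Avvakumov, R.~Karasev, \emph{Equipartition of a segment}, arXiv:2009.09862.
\bibitem{aks} S.~Avvakumov, R.~Karasev, A.~Skopenkov, \emph{Stronger counterexamples to the topological Tverberg conjecture}, arXiv:1908.08731.
\bibitem{aku} S.~Avvakumov, S.~Kudrya, \emph{Vanishing of all equivariant obstructions and the mapping degree}, arXiv:1910.12628.
\bibitem{bcr} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{df} M.~Dupr\'e la Tour, K.~Fujii, \emph{Discrepancy and fair division for non-additive valuations}, arXiv:2509.16802.
\bibitem{fhsz} A.~Filos-Ratsikas, A.~Hollender, K.~Sotiraki, M.~Zampetakis, \emph{A topological characterization of modulo-$p$ arguments and implications for necklace splitting}, arXiv:2003.11974.
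\bibitem{hssz} B.~Hanke, R.~Sanyal, C.~Schultz, G.~M.~Ziegler, \emph{Combinatorial Stokes formulas via minimal resolutions}, arXiv:0710.0050.
\bibitem{hmms} A.~Hollender, P.~Manurangsi, R.~Meka, W.~Suksompong, \emph{Discrepancy beyond additive functions with applications to fair division}, arXiv:2509.09252.
\bibitem{jpz} D.~Joji\'c, G.~Panina, R.~\v Zivaljevi\'c, \emph{Splitting necklaces, with constraints}, SIAM J. Discrete Math. 35 (2021).
\bibitem{dlz} M.~de Longueville, R.~T.~\v Zivaljevi\'c, \emph{The Borsuk-Ulam-property, Tucker-property and constructive proofs in combinatorics}, arXiv:math/0507269.
\bibitem{ozaydin} M.~\"Ozaydin, \emph{Equivariant maps for the symmetric group}, unpublished manuscript, 1987.
\bibitem{ss} F.~W.~Simmons, F.~E.~Su, \emph{Consensus-halving via theorems of Borsuk-Ulam and Tucker}, Math. Social Sci. 45 (2003), 15--25.
\bibitem{vz} S.~Vre\'cica, R.~\v Zivaljevi\'c, \emph{Chessboard complexes indomitable}, J. Combin. Theory Ser. A 118 (2011).
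\end{thebibliography}

\end{document}
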